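\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{Ordinary lines in space by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Zeeuw's theorem that $n$ points in $\R^3$, at most $\alpha n$ of them coplanar for a fixed $\alpha<1$, span $\Omega(n^2)$ ordinary lines.
The proof bounds the sum of the squared sizes of the spanned planes from above and from below, and it treats all values of $\alpha$ at once.
Its only outside ingredient is the ham sandwich theorem in the plane.
\end{abstract}

\section{Introduction}

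A line is \emph{spanned} by a finite point set if it passes through at least two of the points, and it is \emph{ordinary} if it passes through exactly two.
A plane is \emph{spanned} if it contains three non-collinear points of the set.
The study of ordinary lines begins with the following fact.

\begin{theorem}[Sylvester--Gallai]\label{thm:sg}
Every finite non-collinear subset of $\R^2$ has an ordinary line.
\end{theorem}

Kelly and Moser \cite{KM} showed that $n$ non-collinear points have at least $3n/7$ ordinary lines, and Green and Tao \cite{GT} obtained the tight bound $n/2$ for large $n$.
Basit, Dvir, Saraf, and Wolf \cite{BDSW} asked if this linear behavior gives way to a quadratic one for sets in space that are far from coplanar.
De Zeeuw \cite{DZ} proved that over $\R$ it does, and his theorem is the subject of this paper.

\begin{theorem}[De Zeeuw]\label{thm:main}
Let $\alpha<1$. There is a constant $c_\alpha>0$ such that every set $P$ of $n$ points in $\R^3$, no more than $\alpha n$ of which are coplanar, has at least $c_\alpha n^2$ ordinary lines.
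\end{theorem}

We know of two earlier proofs.
Following an idea of Kelly \cite{K}, de Zeeuw projects $P$ from a well-chosen point of $P$, finds many planes through that point using a theorem of Beck \cite{Be}, and applies Theorem \ref{thm:sg} in each of them.
This settles small $\alpha$. The full theorem takes three further cases, separated by carefully tuned thresholds, and a lemma on skew lines.
Recently Kroeker and Lund \cite{KL} proved a stronger result, with $c_\alpha=\min\{1/40,(1-\alpha)/2\}$ and valid in $\C^3$.
They normalize the points with Barthe's theorem on radial isotropic position, compare local and global estimates for the second and fourth moments of the inner products, and count separately when a plane contains many points.

Our proof is closer to de Zeeuw's, from which we keep two ideas: looking for ordinary lines inside spanned planes, and applying a Beck-type bound both to $P$ and to its projections.
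The new step is to organize the argument around the sum
\[S=\sum_{\sigma}|P\cap\sigma|^2,\]
taken over the planes $\sigma$ spanned by $P$.
If $t$ is the number of ordinary lines of $P$, we show that
\begin{equation}\label{eq:plan}
\frac{(1-\alpha)^3}{1872}\,n^3\;\leq\; S\;\leq\; 18\,nt.
\end{equation}
The squares are what remove the case analysis.
A generic set spans $\binom n3$ planes, while a set divided evenly between two skew lines spans only $n$, but for both sets $S$ has order $n^3$.

Section \ref{sec:plane} contains the two classical planar facts that we need. Weak forms suffice, and these have short proofs, so we do not rely on Beck's theorem or on the Szemer\'edi--Trotter theorem.
We prove \eqref{eq:plan} in Section \ref{sec:proof}, and we comment on the constants and on the complex case in Section \ref{sec:discussion}.

\section{Ordinary lines and spanned lines in \texorpdfstring{$\R^2$}{the plane}}\label{sec:plane}

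The first fact is the theorem of Kelly and Moser \cite{KM} with a smaller constant.
The proof is a shortened version of their argument, in its well-known dual form.

\begin{lemma}\label{lem:ordinary}
A non-collinear set of $N$ points in $\R^2$ has at least $N/6$ ordinary lines.
\end{lemma}
\begin{proof}
Choose coordinates in which the points have distinct $x$-coordinates, and replace each point $(a,b)$ by the line $y=ax-b$.
This gives an arrangement of $N$ lines, no two parallel and not all concurrent.
The ordinary lines correspond to the \emph{simple} vertices, those on exactly two lines.

Suppose that a line $\ell$ of the arrangement has no simple vertex.
Among the vertices off $\ell$, let $v$ be one closest to $\ell$, and let $T$ be the triangle formed by $\ell$ and the two lines through $v$ that meet $\ell$ farthest apart.
Every line of the arrangement that enters the interior of $T$ passes through $v$, since otherwise it would cross a side of $T$ in a vertex that is off $\ell$ and closer to $\ell$.
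A third line through $v$ would meet $\ell$ in a vertex $w$ interior to the base of $T$. As $w$ is not simple, another line through $w$ would then enter $T$ and miss $v$, which is impossible.
Hence $v$ is simple and $T$ is a cell of the arrangement.

So every line contains a simple vertex, or lies opposite a simple vertex in a triangular cell.
A simple vertex lies on two lines and is a corner of four cells, so it accounts for at most six of the $N$ lines.
\end{proof}

For a finite set $Q$, write $I(Q)=\sum_\ell|Q\cap\ell|$, where $\ell$ runs over the lines spanned by $Q$.
Up to the constant, the second fact is a consequence of \cite[Theorem 1.2]{Be}.
We derive it from the \emph{ham sandwich theorem} \cite[Section 3.1]{M}: for any two finite sets in $\R^2$, there is a line with at most half of each set on either open side.
The resulting partition into four parts is due to Willard \cite{W}, and the use of partitions to bound incidences goes back to Clarkson et al.\ \cite{CEGSW}.

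\begin{lemma}\label{lem:spanned}
If $Q$ is a set of $N\geq2$ points in $\R^2$ or $\R^3$, and $k$ is the largest number of collinear points in $Q$, then $I(Q)\geq N(N-k)/12$.
\end{lemma}
\begin{proof}
A generic projection to a plane is injective on $Q$ and creates no new collinear triples, so we can assume $Q\subset\R^2$.
Split $Q$ as evenly as possible by a line $\lambda$ that avoids $Q$, and let $\mu$ be a ham sandwich line for the two halves.
Color the points according to the four quadrants, giving each point on $\mu$ the color of one of its two adjacent quadrants, so that no color is used more than $\lceil N/4\rceil$ times.
Then at most $N^2/4$ ordered pairs of distinct points are monochromatic.

A line with points of all four colors meets $\mu$ on both sides of $\lambda$, so it equals $\mu$.
By the Cauchy--Schwarz inequality, any other line with $s$ points contains at least $s^2/3-s$ of the monochromatic pairs.
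For $\mu$ the corresponding bound is $s^2/4-s$, which is smaller by at most $k^2/12$.
We sum over the spanned lines. Since any two points, equal or not, lie on a spanned line, we have $\sum_\ell|Q\cap\ell|^2\geq N^2$, and therefore
\[\frac{N^2}{4}\geq\frac{N^2}{3}-I(Q)-\frac{k^2}{12}.\]
Thus $12I(Q)\geq N^2-k^2\geq N(N-k)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $P$ be a nonempty set as in Theorem \ref{thm:main}, and put $\eps=1-\alpha$.
Then $0<\eps<1$, and every plane misses at least $\eps n$ points of $P$.
As before, $t$ is the number of ordinary lines of $P$, the letter $\sigma$ stands for a plane spanned by $P$, and $S=\sum_\sigma|P\cap\sigma|^2$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $S\leq18nt$.
\end{proposition}
\begin{proof}
The spanned planes through an ordinary line $\ell$ partition the $n-2$ points of $P\setminus\ell$, and each of them contains at least three points of $P$. Hence
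\[\sum_{\sigma\supset\ell}|P\cap\sigma|\leq3\sum_{\sigma\supset\ell}\bigl(|P\cap\sigma|-2\bigr)\leq3n.\]
An ordinary line of $P\cap\sigma$ is also ordinary for $P$, so by Lemma \ref{lem:ordinary} each $\sigma$ contains at least $|P\cap\sigma|/6$ ordinary lines of $P$.
Summing the inequality above over all ordinary lines $\ell$ therefore gives $S/6\leq3nt$.
\end{proof}

\subsection{The lower bound}

For $p\in P$, let $d_p$ be the number of spanned lines through $p$, and let $S_p=\sum_{\sigma\ni p}|P\cap\sigma|$.
Note that $\sum_p d_p=I(P)$ and $\sum_p S_p=S$.

\begin{proposition}\label{prop:lower}
For every $p\in P$ we have $S_p\geq\eps d_p^2/13$.
\end{proposition}
\begin{proof}
The spanned lines through $p$ meet a generic plane in a set $Q$ of $d_p$ points, and $d_p\geq3$ because $P$ is not coplanar.
Let $k$ be the largest number of collinear points in $Q$.
Joining the lines $\ell$ spanned by $Q$ to $p$ gives distinct planes spanned by $P$, and the plane through $\ell$ contains at least $|Q\cap\ell|$ points of $P$.
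So by Lemma \ref{lem:spanned},
\begin{equation}\label{eq:first}
S_p\geq I(Q)\geq d_p(d_p-k)/12.
\end{equation}
By the definition of $k$, some plane $\pi$ contains $k$ of the spanned lines through $p$.
Each point of $P\setminus\pi$ spans $k$ distinct planes with these lines, so it is counted at least $k$ times in $S_p$. Hence
\begin{equation}\label{eq:second}
S_p\geq\eps nk\geq\eps d_pk.
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} give $13S_p\geq d_p(d_p-k)+\eps d_pk\geq\eps d_p^2$.
\end{proof}

\subsection{Combining the bounds}

Every line lies in a plane, so it misses at least $\eps n$ points of $P$, and Lemma \ref{lem:spanned} gives $I(P)\geq\eps n^2/12$.
By the two propositions and the Cauchy--Schwarz inequality,
\[18nt\;\geq\;S\;\geq\;\frac{\eps}{13}\sum_{p\in P}d_p^2\;\geq\;\frac{\eps}{13n}\,I(P)^2\;\geq\;\frac{\eps^3n^3}{1872}.\]
This proves Theorem \ref{thm:main} with $c_\alpha=(1-\alpha)^3/33696$.\qed

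\section{Discussion}\label{sec:discussion}

\subsection{The constants}

Stronger planar results can be substituted directly into the proof.
The bound $3N/7$ of \cite{KM} turns Proposition \ref{prop:upper} into $S\leq7nt$.
An inequality of Langer \cite[Proposition 11.3.1]{La} (see also \cite{DZ2}) says that $I(Q)\geq N(N+3)/3$ for a planar set $Q$ of $N$ points with at most $2N/3$ collinear.
For $\alpha=1/2$ this gives $I(P)\geq n^2/3$.
We also get $S_p\geq d_p^2/3$, from $S_p\geq I(Q)$ if $k\leq2d_p/3$ and from \eqref{eq:second} otherwise.
Hence $S\geq n^3/27$, and we can take $c_{1/2}=1/189$.
This is better than the value $c_{1/6}=1/288$ reported in \cite{DZ}, but it does not reach the value $1/40$ of Kroeker and Lund \cite{KL}.

\subsection{The complex case}

Our argument is specific to real space.
Lemma \ref{lem:ordinary} fails in $\C^2$, where there are arbitrarily large non-collinear sets without ordinary lines (see \cite{BDSW}), so the proof of Proposition \ref{prop:upper} breaks down.
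For the complex version of Theorem \ref{thm:main} we refer to \cite{KL}.

\end{document}
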